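\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\va}{\overrightarrow{a}}
\newcommand{\vb}{\overrightarrow{b}}

\begin{document}

\title{A Short Proof of the Dom\'{\i}nguez--Lam Theorem\\ on Nonsingular Bilinear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

A real bilinear map $\R^r\times\R^s\to\R^n$ is called nonsingular when it takes a nonzero value on every pair of nonzero vectors. Hopf \cite{Hopf} and Stiefel \cite{Stiefel} found topological restrictions on the type $(r,s,n)$ of such a map. In the opposite direction, explicit examples provide immersions of real projective spaces \cite{Ginsburg,Milgram}. Several examples, due to Lam \cite{Lam} and Adem \cite{Adem,Adem1,Adem2}, are built from the octonions $\K$ and have a commutator as one component. A commutator is purely imaginary, so it takes up only seven real dimensions.

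Answering a question of Adem \cite{Adem2}, Dom\'{\i}nguez and Lam \cite[Theorem 6.1]{DL} proved the nonsingularity of an explicit map $\K^4\times\K^4\to\K^7$ of this kind, which has real type $(32,32,55)$. Their proof, the only earlier one known to us, rests on an irreducibility theorem for a twisted product of polynomials. It treats factors of degrees $(1,3)$, $(3,1)$ and $(2,2)$ separately. In each case it shows that certain further coefficients commute, extracts three linear relations, and evaluates a determinant.

We give a shorter proof for the same map. Two inner products, added together, produce the negative of a sum of squares. This one identity, in Section \ref{cubics}, replaces the three cases, the additional commutation arguments and the determinants. The theorem follows in a few lines in Section \ref{main}. Section \ref{higher}, which is not needed for that proof, uses inner products again to construct a nonsingular map $\K^{2m}\times\K^{2n}\to\K^{2m+2n-1}$ with a commutator component for all $m,n\geq1$. The case $m=n=4$ answers the question with which \cite{DL} ends.

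The map of Section \ref{main} is due to Dom\'{\i}nguez and Lam. The computation (\ref{first}) and the standard argument with leading coefficients also occur in their paper. The idea of using a vanishing commutator to gain associativity goes back to \cite{Lam}. No result of these papers is assumed below.

\section{Inner products and restricted associativity in $\K$}\label{octonions}

We write $\ip{x}{y}$ for the Euclidean inner product on $\K=\R^8$, and $[x,y]$ for $xy-yx$. Recall that $|xy|=|x||y|$, that $\ov{xy}=\ov{y}\,\ov{x}$, and that $\ip{x}{1}$ is the real part of $x$. We need four further properties. The first two are basic laws of composition algebras \cite[Chapter 6]{CS}. The last two are well-known consequences, whose proofs we include.

\begin{enumerate}
\item For all $x,y,z\in\K$,
$$\ip{xy}{z}=\ip{y}{\ov{x}z}=\ip{x}{z\ov{y}}.$$

\item For all $x,y,z\in\K$,
$$\ov{x}(xy)=|x|^2y=(yx)\ov{x},\qquad \ip{xy}{xz}=|x|^2\ip{y}{z}=\ip{yx}{zx}.$$

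\item (Restricted associativity.) Two commuting octonions lie in a common subfield $F\cong\C$, and $u(vz)=(uv)z$ for all $u,v\in F$ and $z\in\K$.

Indeed, their imaginary parts $f,g$ satisfy $\ov{fg}=gf=fg$. So $fg$ is real and $|\ip{f}{g}|=|f||g|$, which makes $f$ and $g$ real multiples of one imaginary unit $e$. Take $F=\R+\R e$, and note that $e(ez)=-z=(ee)z$ by property 2.

\item If $w$ commutes with $x$, then $[x,y]$ is orthogonal to $w$ for every $y$. In particular, commutators are orthogonal to $1$.

Indeed, $w$ commutes with $\ov{x}$ as well, and $\ip{[x,y]}{w}=\ip{y}{\ov{x}w-w\ov{x}}$ by property 1.
\end{enumerate}

\section{An inequality for the twisted product of two cubics}\label{cubics}

Let $\va=(a_0,a_1,a_2,a_3)$ and $\vb=(b_0,b_1,b_2,b_3)$ be vectors in $\K^4$. In \cite{DL} the twisted product of $\sum a_iX^i$ and $\sum b_jX^j$ is the polynomial $\sum s_kX^k$ whose coefficients are the sums along the antidiagonals of
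$$M=\begin{bmatrix}
a_0b_0 & a_0\ov{b_1} & a_0\ov{b_2} & \ov{a_0}b_3\\
\ov{b_0}a_1 & a_1b_1 & -\ov{b_2}a_1 & -b_3\ov{a_1}\\
\ov{b_0}a_2 & a_2\ov{b_1} & a_2b_2 & a_2b_3\\
b_0a_3 & a_3b_1 & a_3b_2 & a_3b_3
\end{bmatrix}.$$
Thus $s_0=a_0b_0$, $s_5=a_3b_2+a_2b_3$, $s_6=a_3b_3$, and
\begin{align*}
s_1&=\ov{b_0}a_1+a_0\ov{b_1}, &
s_3&=b_0a_3+a_2\ov{b_1}-\ov{b_2}a_1+\ov{a_0}b_3,\\
s_2&=\ov{b_0}a_2+a_1b_1+a_0\ov{b_2}, &
s_4&=a_3b_1+a_2b_2-b_3\ov{a_1}.
\end{align*}

\begin{theorem}\label{ThmIneq}
Let $a_0$ and $b_0$ be commuting octonions of norm $1$, with product $c$. If $s_1=s_2=s_3=0$, then $\ip{s_4}{c}\leq0$.
\end{theorem}

\begin{proof}
We use properties 1--3, with $F$ a subfield containing $a_0$ and $b_0$, hence also $c$. Put $t=|b_1|^2$. Multiplying $s_1=0$ on the left by $b_0$ gives
\begin{equation}\label{first}
a_1=-c\ov{b_1},\qquad\text{so that}\qquad |a_1|^2=t,\quad a_1b_1=-tc.
\end{equation}
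With $x=\ov{b_0}a_2$ and $y=a_0\ov{b_2}$, the equation $s_2=0$ now reads $x+y=tc$.

Take the inner product of the four terms of $s_3$ with $b_0a_1=-(b_0c)\ov{b_1}$, and of the three terms of $s_4$ with $c$:
\begin{align*}
\ip{b_0a_3}{b_0a_1}&=\ip{a_3}{a_1},\\
\ip{a_2\ov{b_1}}{b_0a_1}&=-t\ip{a_2}{b_0c}=-t\ip{x}{c},\\
\ip{-\ov{b_2}a_1}{b_0a_1}&=-t\ip{\ov{b_2}}{b_0}=-t\ip{y}{c},\\
\ip{\ov{a_0}b_3}{b_0a_1}&=\ip{b_3}{a_0(b_0a_1)}=\ip{b_3}{ca_1},\\[1ex]
\ip{a_3b_1}{c}&=\ip{a_3}{c\ov{b_1}}=-\ip{a_3}{a_1},\\
\ip{a_2b_2}{c}&=\ip{a_2}{c\ov{b_2}}=\ip{a_2}{b_0y}=\ip{x}{y},\\
\ip{-b_3\ov{a_1}}{c}&=-\ip{b_3}{ca_1}.
\end{align*}
When these are added, the terms containing $a_3$ and $b_3$ cancel. Since $s_3=0$ and $tc=x+y$, what remains is
\begin{equation}\label{squares}
\ip{s_4}{c}=\ip{x}{y}-|x+y|^2=-\tfrac12\bigl(|x|^2+|y|^2+|x+y|^2\bigr)\leq0.
\end{equation}
\end{proof}

\begin{remark}
Nothing was assumed about $s_5$ and $s_6$, which is why the degrees of the two factors play no role. After rescaling, Theorem \ref{ThmIneq} shows that for $c\neq0$ and real $\lambda>0$, no polynomial $c+\lambda cX^4+dX^5+eX^6$ is a twisted product of two polynomials of degree at most $3$ with commuting constant terms. The case $d=e=0$ gives the irreducibility theorem \cite[Theorem 5.1]{DL}.
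\end{remark}

\section{Nonsingularity of the map $\varPhi:\K^4\times\K^4\to\K^7$}\label{main}

The map denoted $\varPhi_{\widetilde{M}}$ in \cite{DL} is obtained by subtracting $b_0a_0$ from the top left entry of $M$ and from each of the three entries that make up $s_4$. Explicitly, it is
$$\varPhi(\va,\vb)=\bigl(a_0b_0-b_0a_0,\ s_1,\ s_2,\ s_3,\ s_4-3b_0a_0,\ s_5,\ s_6\bigr).$$

\begin{theorem}[Dom\'{\i}nguez--Lam]\label{ThmMain}
The bilinear map $\varPhi$ is nonsingular. Its first component is purely imaginary, so that $\varPhi$ is a nonsingular bilinear map
$$\R^{32}\times\R^{32}\to\R^{55}.$$
\end{theorem}

\begin{proof}
Suppose that $\varPhi$ vanishes on two nonzero vectors $\va$ and $\vb$. Then $a_0$ and $b_0$ commute. Call their product $c$.

If $c=0$, then all of $s_0,\dots,s_6$ vanish. This is impossible: when $a_i$ and $b_j$ are the last nonzero coordinates of $\va$ and $\vb$, the sum $s_{i+j}$ has exactly one nonzero term, of norm $|a_i||b_j|$.

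Hence $c\neq0$, and by bilinearity we may rescale $\va$ and $\vb$ so that $|a_0|=|b_0|=1$. Now $s_1=s_2=s_3=0$ and $s_4=3c$, so Theorem \ref{ThmIneq} gives $3=\ip{s_4}{c}\leq0$, a contradiction.

Finally, the first component is imaginary by property 4, so the values of $\varPhi$ lie in a subspace of dimension $7+6\cdot8=55$.
\end{proof}

\section{Maps with a commutator component in higher dimensions}\label{higher}

Dom\'{\i}nguez and Lam ask whether there is a nonsingular bilinear map $\K^8\times\K^8\to\K^{15}$ with a commutator component. We obtain one from a different formula. Let $\K[Y]$ be the ordinary polynomial ring in a central variable $Y$, with conjugation acting on coefficients. For $\va\in\K^{2m}$ and $\vb\in\K^{2n}$, separate the even and odd coordinates into four polynomials
$$p_0=\sum_{i<m}a_{2i}Y^i,\quad p_1=\sum_{i<m}a_{2i+1}Y^i,\quad q_0=\sum_{j<n}b_{2j}Y^j,\quad q_1=\sum_{j<n}b_{2j+1}Y^j,$$
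and set
\begin{equation}\label{psi}
\varPsi(\va,\vb)=\bigl(\,[p_0,q_0]+Y(p_0q_0-p_1q_1),\ \ \ov{q_0}p_1+p_0\ov{q_1}\,\bigr).
\end{equation}
The two polynomials on the right have degrees at most $m+n-1$ and $m+n-2$. Their $2m+2n-1$ coefficients are the components of $\varPsi$, and the first of these is $[a_0,b_0]$. For $m=n=1$ this is a variant of Lam's map $\K^2\times\K^2\to\K^3$ in \cite{Lam}.

\begin{theorem}\label{ThmHigher}
For all $m,n\geq1$ the bilinear map
$$\varPsi:\K^{2m}\times\K^{2n}\to\K^{2m+2n-1}$$
is nonsingular. Its real type is $(16m,\,16n,\,16(m+n)-9)$.
\end{theorem}

\begin{proof}
Suppose that $\varPsi$ vanishes on two nonzero vectors. Formula (\ref{psi}) is bilinear over $\R[Y]$ in the pairs $(p_0,p_1)$ and $(q_0,q_1)$. After dividing each pair by a power of $Y$, we may therefore assume that $(a_0,a_1)\neq(0,0)$ and $(b_0,b_1)\neq(0,0)$. The two constant terms in (\ref{psi}) give
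\begin{equation}\label{constant}
a_0b_0=b_0a_0,\qquad \ov{b_0}a_1+a_0\ov{b_1}=0,
\end{equation}
and the coefficient of $Y$ in the first polynomial gives
\begin{equation}\label{linear}
a_0b_0-a_1b_1+[a_0,b_2]+[a_2,b_0]=0,
\end{equation}
where an absent coordinate is read as zero.

By (\ref{constant}), $|b_0||a_1|=|a_0||b_1|$. So if one of $a_0,b_0$ is zero, then both are, and (\ref{linear}) says $a_1b_1=0$, contrary to our assumption. We may thus rescale so that $|a_0|=|b_0|=1$. Put $c=a_0b_0$. As in (\ref{first}), the equations (\ref{constant}) imply $a_1b_1=-|b_1|^2c$. Since $c$ commutes with $a_0$ and with $b_0$, both commutators in (\ref{linear}) are orthogonal to $c$ by property 4. The inner product of (\ref{linear}) with $c$ is therefore $1+|b_1|^2=0$, which is absurd.

The real type follows because the component $[a_0,b_0]$ is imaginary.
\end{proof}

Taking $m=n=4$ gives the map $\K^8\times\K^8\to\K^{15}$ that was asked for. Taking $m=n=2$ gives a second answer to Adem's question, different from $\varPhi$.

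The restrictions of the commutator used in \cite{Adem,DL} apply equally to $\varPsi$. For instance, confining $a_0$ and $b_0$ to $\C$ makes the first component vanish, and leaves a nonsingular bilinear map
$$\R^{16m-6}\times\R^{16n-6}\to\R^{16(m+n-1)}.$$
We do not claim that the types obtained in this way are optimal. The construction also relies on splitting the coordinates into two equal groups, and does not address $\K^r\times\K^r\to\K^{2r-1}$ for odd $r$.

\end{document}
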